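\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[Repulsive Schr\"odinger systems via elements of least norm]
{Minimal energy solutions of repulsive Schr\"odinger systems as elements of least norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mandel's theorem that a repulsive system of two nonlinear Schr\"odinger
equations in $\R^n$, $n\geq 2$, has fully nontrivial radial solutions of minimal energy, and that these
converge to a solution of an optimal partition problem as the coupling parameter tends to $-\infty$.
The solutions are the elements of least norm of a nested family of weakly closed sets, whose
intersection gives the partition problem. Neither a projection onto the Nehari set nor Palais--Smale
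sequences are needed. The same sets yield Mandel's threshold theorem for $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{sys}
\begin{aligned}
 -\Delta u+u&=|u|^{2q-2}u+b|u|^{q-2}u|v|^q &&\text{in }\R^n,\\
 -\Delta v+\omega^2v&=|v|^{2q-2}v+b|u|^q|v|^{q-2}v &&\text{in }\R^n,
\end{aligned}
\end{equation}
where $\omega\geq1$, $b\leq0$ and $q>1$, with $q<\frac n{n-2}$ if $n\geq3$. We work in the space
$H=H^1_r(\R^n)\times H^1_r(\R^n)$ of radial pairs, with
\[
 \|u\|^2=\|\nabla u\|_2^2+\|u\|_2^2,\qquad \|v\|_\omega^2=\|\nabla v\|_2^2+\omega^2\|v\|_2^2
\]
and $\|(u,v)\|^2=\|u\|^2+\|v\|_\omega^2$. The energy is
\[
 I_b(u,v)=\frac12\|(u,v)\|^2-\frac1{2q}\big(\|u\|_{2q}^{2q}+\|v\|_{2q}^{2q}+2b\|uv\|_q^q\big).
\]
A pair is \emph{fully nontrivial} if $u\neq0$ and $v\neq0$. All fully nontrivial solutions in $H$ belong to
\begin{align*}
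 \M_b^*=\big\{(u,v)\in H:\ u,v\neq0,\ \ &\|u\|^2=\|u\|_{2q}^{2q}+b\|uv\|_q^q,\\
 &\|v\|_\omega^2=\|v\|_{2q}^{2q}+b\|uv\|_q^q\big\},
\end{align*}
and we put $\kappa_b^*=\inf_{\M_b^*}I_b$. With the convention $\infty\cdot0=0$ these definitions make sense
for $b=-\infty$, too. The elements of $\M_{-\infty}^*$ satisfy $uv=0$, and $\kappa_{-\infty}^*$ is the value
of an optimal partition problem. The associated equations are
\begin{equation}\label{lim}
\begin{aligned}
 -\Delta u+u&=|u|^{2q-2}u&&\text{in }\{u\neq0\},\\
 -\Delta v+\omega^2v&=|v|^{2q-2}v&&\text{in }\{v\neq0\}.
\end{aligned}
\end{equation}

Lin, Wei \cite{LW} showed for the cubic system with $b<0$ that the infimum is not attained if radial
symmetry is dropped. Sirakov \cite{Si} proved that $\kappa_b^*$ is attained for $q=2$ and $n\in\{2,3\}$. The
general result is the main theorem of Mandel \cite[Theorem 1]{Ma}.

\begin{thm}\label{T1}
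Let $n\geq2$.
\begin{itemize}
\item[(i)] A nonnegative fully nontrivial solution of \eqref{lim} attains $\kappa_{-\infty}^*$.
\item[(ii)] For each $b\in(-\infty,0]$, a nonnegative fully nontrivial solution of \eqref{sys} attains
$\kappa_b^*$.
\item[(iii)] $\kappa_b^*\to\kappa_{-\infty}^*$ as $b\to-\infty$. If $b_j\to-\infty$ and $(u_j,v_j)$ minimizes
$I_{b_j}$ on $\M_{b_j}^*$, then along a subsequence $|b_j|^{1/q}u_jv_j\to0$ in $L^q(\R^n)$ and
$(u_j,v_j)\to(\bar u,\bar v)$ strongly in $H$. The limit is a fully nontrivial solution of \eqref{lim} with
$\bar u\bar v=0$, and it attains $\kappa_{-\infty}^*$.
\end{itemize}
\end{thm}

The obstacle to direct minimization is that a weak limit of elements of $\M_b^*$ may leave this set.
Mandel overcomes it by analysing the maps $(s,t)\mapsto I_b(su,tv)$. He determines when they have a critical
point, shows that it is a unique global maximum, and derives min-max formulas for $\kappa_b^*$ and
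$\kappa_{-\infty}^*$. Clapp, Szulkin \cite{CS} simplified the variational setting for fixed coupling and any
number of equations. They also rely on the existence and uniqueness of this maximum, as well as on its
continuous dependence on $(u,v)$, in order to pass to a functional on an open subset of a product of spheres,
for which they verify the Palais--Smale condition. For cubic systems Soave \cite{So} projects the weak limit
back onto the constraint, while Soave, Tavares \cite{ST} use Ekeland's principle instead. Giaretto, Soave
\cite{GS} recently adapted the methods of \cite{Ma,ST} to interactions of three or more components.

Our proof needs none of these constructions. We replace ``$=$'' by ``$\leq$'' in the definition of $\M_b^*$
and minimize the norm over the resulting set $\K_b$, which is weakly closed. A minimizer satisfies both
constraints with equality, because \emph{shrinking one component can only help the constraint of the other}.
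This covers $b=-\infty$ at no extra cost, and part (iii) follows because the sets $\K_b$ decrease to
$\K_{-\infty}$.

Relaxing a Nehari identity to an inequality is a classical device, and we do not claim the set $\K_b$ as new.
For $q=2$ it appears in \cite{ST} as a set containing weak limits, and to our recollection an auxiliary
minimization under such inequalities is already used for attractive couplings in \cite{LW}. The definiteness
in Step~3 below is a form of the familiar diagonal dominance argument, see \cite{So,ST}, and the comparison
of norms in Step~4 is as in \cite{Ma}. Our contribution is to derive the whole theorem from the monotonicity
of the relaxed constraints.

The method also shortens the proof of the one-dimensional counterpart \cite[Theorem 2]{Ma}, where it replaces
an approximation by bounded intervals and an analysis of escaping bumps. For $n=1$ let $u_0$ be the positive
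even solution in $H^1(\R)$ of $-u''+u=u^{2q-1}$, and set
\begin{gather*}
 \Lambda=\big(2+\omega^{\frac{q+1}{q-1}}\big)\|u_0\|^2,\qquad
 Q(u,v)=\frac{\Lambda^{1-q}\|(u,v)\|^{2q}-\|u\|_{2q}^{2q}-\|v\|_{2q}^{2q}}{2\|uv\|_q^q},\\
 b^*=\inf_{(u,v)\in H,\ uv\neq0}\ \sup_{\alpha>0}\,Q(u,\alpha v).
\end{gather*}
This is the number $b^*(\omega,q)$ of \cite{Ma}.

\begin{thm}\label{T2}
Let $n=1$. Then $b^*<0$, and the following holds.
\begin{itemize}
\item[(i)] $\kappa_{-\infty}^*=\frac{q-1}{2q}\Lambda$, and this value is not attained.
\item[(ii)] For $b<b^*$ we have $\kappa_b^*=\kappa_{-\infty}^*$, and $\kappa_b^*$ is not attained.
\item[(iii)] For $b^*<b\leq0$ we have $\kappa_b^*<\kappa_{-\infty}^*$, and a nonnegative fully nontrivial
solution of \eqref{sys} attains $\kappa_b^*$.
\end{itemize}
\end{thm}

We do not revisit the nonexistence result \cite[Theorem 3]{Ma}, which is a separate ODE argument.

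\section{Notations and conventions}

Solutions are weak solutions. Each equation in \eqref{lim} is tested with all functions in $H^1(\R^n)$ that
vanish a.e.\ outside the indicated set. For radial $u,v$ it is enough to use radial test functions in
\eqref{sys} and \eqref{lim}, since averaging a test function over rotations does not change the integrals.

For $b\in[-\infty,0]$ let $D_b(u,v)=|b|\|uv\|_q^q\in[0,\infty]$ and
\[
 F_b=\|u\|^2-\|u\|_{2q}^{2q}+D_b,\qquad G_b=\|v\|_\omega^2-\|v\|_{2q}^{2q}+D_b .
\]
For finite $b$ the functionals $I_b,F_b,G_b$ are of class $C^1$ on $H$, since $q>1$. We define
\[
 \K_b=\{(u,v)\in H:\ u,v\neq0,\ F_b(u,v)\leq0,\ G_b(u,v)\leq0\}
\]
and $d_b=\inf_{\K_b}\|(u,v)\|^2$. The set $\M_b^*$ is the part of $\K_b$ where $F_b=G_b=0$, and
\begin{equation}\label{energy}
 I_b(u,v)=\frac{q-1}{2q}\|(u,v)\|^2\qquad\text{on }\M_b^*.
\end{equation}
Clearly
\begin{equation}\label{nested}
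 \K_b\subset\K_{b'}\quad\text{for }b\leq b',\qquad \K_{-\infty}=\bigcap_{b>-\infty}\K_b .
\end{equation}
All these sets are nonempty: they contain large multiples of any fully nontrivial pair with $uv=0$.

The proof of Theorem \ref{T1} uses two standard facts. First, for $n\geq2$ the embedding
$H^1_r(\R^n)\to L^{2q}(\R^n)$ is compact \cite{St}. Second, Lagrange's rule: if $f,g,h$ are $C^1$ functionals
on a Hilbert space and $x$ is a local minimizer of $f$ on $\{g=h=0\}$, then $f'(x),g'(x),h'(x)$ are linearly
dependent.

\section{Proof of Theorem \ref{T1}}

In the first three steps $b\in[-\infty,0]$ is arbitrary. Steps 2 and 3 are valid for $n=1$ as well.
\medskip

\noindent{\it Step 1: $\K_b$ has a nonnegative element of least norm}
\medskip

We show that $\K_b$ is weakly sequentially closed. By \eqref{nested} we may assume that $b$ is finite. By the
compact embedding, $\|u\|_{2q}$, $\|v\|_{2q}$ and $\|uv\|_q$ are weakly sequentially continuous on $H$, so the
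inequalities $F_b,G_b\leq0$ pass to weak limits. So do the conditions $u,v\neq0$, because on $\K_b$ Sobolev's
inequality gives
\[
 c\|u\|_{2q}^2\leq\|u\|^2\leq\|u\|_{2q}^{2q},
\]
which bounds $\|u\|_{2q}$ away from zero, and likewise for $v$. Hence $d_b$ is attained at some
$(u,v)\in\K_b$, and then also at $(|u|,|v|)$.
\medskip

\noindent{\it Step 2: Elements of least norm belong to $\M_b^*$}
\medskip

Let $(u,v)\in\K_b$ attain $d_b$ and suppose that $F_b(u,v)<0$. For $t<1$ close to $1$ we still have
$F_b(tu,v)<0$, and $G_b(tu,v)\leq G_b(u,v)\leq0$ since $D_b(tu,v)=t^qD_b(u,v)$. Thus $(tu,v)$ is an element of
$\K_b$ of smaller norm, which is impossible. So $F_b(u,v)=0$, and in the same way $G_b(u,v)=0$.

By \eqref{energy} it follows that, whenever $d_b$ is attained, $\kappa_b^*=\frac{q-1}{2q}d_b$ and the
minimizers of $I_b$ on $\M_b^*$ are exactly the elements of least norm of $\K_b$.
\medskip

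\noindent{\it Step 3: Minimizers are solutions}
\medskip

Let $(u,v)$ minimize $I_b$ on $\M_b^*$. Put $Y=H$ if $b$ is finite. If $b=-\infty$, let $Y$ be the closed
subspace of all $(\varphi,\psi)\in H$ with $\varphi=0$ a.e.\ on $\{u=0\}$ and $\psi=0$ a.e.\ on $\{v=0\}$; on
this space $D_b$ vanishes. In both cases $I_b,F_b,G_b$ are $C^1$ on $Y$, so there is
$(\nu,\lambda,\mu)\neq(0,0,0)$ with
\[
 \nu I_b'(u,v)+\lambda F_b'(u,v)+\mu G_b'(u,v)=0\qquad\text{on }Y.
\]
We test this with $z=(\lambda u,\mu v)\in Y$. Since $F_b=G_b=0$ at $(u,v)$, we have there
\begin{align*}
 I_b'[z]&=\lambda F_b+\mu G_b=0,\\
 F_b'[z]&=-(2q-2)\lambda\|u\|^2-q(\lambda-\mu)D_b,\\
 G_b'[z]&=-(2q-2)\mu\|v\|_\omega^2-q(\mu-\lambda)D_b,
\end{align*}
and therefore
\[
 (2q-2)\big(\lambda^2\|u\|^2+\mu^2\|v\|_\omega^2\big)+q(\lambda-\mu)^2D_b=0 .
\]
Hence $\lambda=\mu=0$, so $\nu\neq0$ and $I_b'(u,v)=0$ on $Y$. This is \eqref{sys} for finite $b$ and
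\eqref{lim} for $b=-\infty$. Parts (i) and (ii) are proved.
\medskip

\noindent{\it Step 4: The limit $b\to-\infty$}
\medskip

Let $b_j$ and $(u_j,v_j)$ be as in (iii). By Step 2 and \eqref{nested} we have
$\|(u_j,v_j)\|^2=d_{b_j}\leq d_{-\infty}$, so a subsequence converges weakly to some $(\bar u,\bar v)$. For
each finite $b$ the sequence eventually lies in $\K_b$, which is weakly sequentially closed. Thus
$(\bar u,\bar v)\in\K_{-\infty}$ by \eqref{nested}, and
\[
 d_{-\infty}\leq\|(\bar u,\bar v)\|^2\leq\liminf_{j\to\infty}d_{b_j}\leq\limsup_{j\to\infty}d_{b_j}
 \leq d_{-\infty}.
\]
So the norms converge and the convergence is strong. As $d_b$ is monotone in $b$, we also get
$\kappa_b^*\to\kappa_{-\infty}^*$. The limit has least norm in $\K_{-\infty}$, so by Steps 2 and 3 it lies in
$\M_{-\infty}^*$, attains $\kappa_{-\infty}^*$ and solves \eqref{lim}. Finally,
\[
 |b_j|\|u_jv_j\|_q^q=\|u_j\|_{2q}^{2q}-\|u_j\|^2\ \longrightarrow\ \|\bar u\|_{2q}^{2q}-\|\bar u\|^2=0 .
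\]
This proves (iii). \qed

\section{Proof of Theorem \ref{T2}}

Let $n=1$ and $v_0=\omega^{1/(q-1)}u_0(\omega\,\cdot)$, and put
\[
 m_1=\|u_0\|^2=\|u_0\|_{2q}^{2q},\qquad
 m_2=\|v_0\|_\omega^2=\|v_0\|_{2q}^{2q}=\omega^{\frac{q+1}{q-1}}m_1\geq m_1 ,
\]
so that $\Lambda=2m_1+m_2$. We use the sharp Sobolev inequalities on $H^1(\R)$,
\[
 \|w\|_{2q}^{2q}\leq m_1^{1-q}\|w\|^{2q},\qquad \|w\|_{2q}^{2q}\leq m_2^{1-q}\|w\|_\omega^{2q},
\]
in which equality holds only for multiples of translates of $u_0$ and $v_0$, respectively \cite{Na}. They
imply
\begin{equation}\label{lower}
 \|u\|^2\geq m_1,\qquad\|v\|_\omega^2\geq m_2\qquad\text{on }\K_b.
\end{equation}
If $w\neq0$ is even and $w(0)=0$, we may apply them to $w1_{(0,\infty)}$, which is not an extremal. This gives
\begin{equation}\label{half}
 \|w\|_{2q}^{2q}<(2m_1)^{1-q}\|w\|^{2q},\qquad \|w\|_{2q}^{2q}<(2m_2)^{1-q}\|w\|_\omega^{2q}.
\end{equation}
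We also need the following instance of Jensen's inequality:
\begin{equation}\label{jensen}
 \|(u,\alpha v)\|^{2q}\leq\|(u,v)\|^{2q-2}\big(\|u\|^2+\alpha^{2q}\|v\|_\omega^2\big).
\end{equation}
Together with $2\alpha^q\|u_0v_0\|_q^q\leq m_1+\alpha^{2q}m_2$ it shows that
$Q(u_0,\alpha v_0)\leq\big(\frac{m_1+m_2}{\Lambda}\big)^{q-1}-1$ for all $\alpha>0$. Hence $b^*<0$.
\medskip

\noindent{\it Proof of (i)}
\medskip

Here we follow \cite{Ma}. Let $(u,v)\in\M_{-\infty}^*$. By continuity $u(0)=0$ or $v(0)=0$, so \eqref{half}
gives $\|u\|^2>2m_1$ or $\|v\|_\omega^2>2m_2$. In either case \eqref{lower} yields $\|(u,v)\|^2>\Lambda$.
Conversely, take even $\varphi,\psi\in C_c^\infty(\R)$ close to $u_0,v_0$ in $H^1(\R)$, scaled so that
$\|\varphi\|^2=\|\varphi\|_{2q}^{2q}$ and $\|\psi\|_\omega^2=\|\psi\|_{2q}^{2q}$. For large $R$ the pair
$(\varphi(\cdot-R)+\varphi(\cdot+R),\psi)$ lies in $\M_{-\infty}^*$, and its squared norm
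$2\|\varphi\|^2+\|\psi\|_\omega^2$ is as close to $\Lambda$ as we wish. Now (i) follows from \eqref{energy}.
\medskip

\noindent{\it Proof of (ii)}
\medskip

Suppose that $b\leq0$ is finite and that some $(u,v)\in\M_b^*$ satisfies $\|(u,v)\|^2\leq\Lambda$. Then
$uv\neq0$ by (i). For every $\alpha>0$, \eqref{jensen} and $1+\alpha^{2q}\geq2\alpha^q$ give
\begin{align*}
 \Lambda^{1-q}\|(u,\alpha v)\|^{2q}&\leq\|u\|^2+\alpha^{2q}\|v\|_\omega^2\\
 &=\|u\|_{2q}^{2q}+\|\alpha v\|_{2q}^{2q}+(1+\alpha^{2q})b\|uv\|_q^q\\
 &\leq\|u\|_{2q}^{2q}+\|\alpha v\|_{2q}^{2q}+2b\alpha^q\|uv\|_q^q,
\end{align*}
that is, $Q(u,\alpha v)\leq b$. Hence $b^*\leq b$. Consequently, for $b<b^*$ we have $I_b>\kappa_{-\infty}^*$
everywhere on $\M_b^*$. Since $\M_{-\infty}^*\subset\M_b^*$ implies $\kappa_b^*\leq\kappa_{-\infty}^*$, this
proves (ii).
\medskip

\noindent{\it Proof of (iii)}
\medskip

Let $b^*<b\leq0$. We first show that $d_b<\Lambda$. Choose $(u,v)\in H$ with $uv\neq0$ and $Q(u,\alpha v)<b$
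for all $\alpha>0$, and compare
\[
 \frac{\|u\|_{2q}^{2q}+b\alpha^q\|uv\|_q^q}{\|u\|^2}\qquad\text{and}\qquad
 \frac{\alpha^{2q}\|v\|_{2q}^{2q}+b\alpha^q\|uv\|_q^q}{\alpha^2\|v\|_\omega^2}.
\]
The first quotient is the larger one for small $\alpha$ and the smaller one for large $\alpha$, so for some
$\alpha$ they have a common value $\rho$. With $E=\|(u,\alpha v)\|^2$, the inequality $Q(u,\alpha v)<b$ reads
$\rho E>\Lambda^{1-q}E^q$. In particular $\rho>0$. For $s=\rho^{-1/(2q-2)}$ the pair $(su,s\alpha v)$ lies in
$\M_b^*$, and its squared norm is $s^2E<\Lambda$. Thus $d_b<\Lambda$ and $\kappa_b^*<\kappa_{-\infty}^*$.

By Steps 2 and 3 it remains to prove that $d_b$ is attained; taking absolute values then gives a nonnegative
minimizer. We argue in the manner of Brezis, Nirenberg \cite{BN}, using the Brezis--Lieb lemma \cite{BL}: if
$(u_j)$ is bounded in $L^p$, $1<p<\infty$, and $u_j\to u$ a.e., then
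$\|u_j\|_p^p=\|u\|_p^p+\|u_j-u\|_p^p+o(1)$.

Let $(u_j,v_j)\in\K_b$ be a minimizing sequence for $d_b$ that converges weakly in $H$, and hence pointwise,
to $(u,v)$. From \eqref{lower} and $d_b<\Lambda$ we get
\[
 \limsup_{j\to\infty}\|u_j\|^2<2m_1,\qquad\limsup_{j\to\infty}\|v_j\|_\omega^2<m_1+m_2\leq2m_2 .
\]
Put $w_j=u_j-u$. Then $\|u_j\|^2=\|u\|^2+\|w_j\|^2+o(1)$, so $\limsup\|w_j\|^2<2m_1$. Since $w_j(0)\to0$,
applying \eqref{half} to $w_j-w_j(0)e^{-|x|}$ gives
\[
 \|w_j\|_{2q}^{2q}\leq(2m_1)^{1-q}\|w_j\|^{2q}+o(1)\leq(1-\delta)\|w_j\|^2+o(1)
\]
for some $\delta>0$. The Brezis--Lieb lemma, and Fatou's lemma for $D_b$, now yield
\[
 0\geq F_b(u_j,v_j)\geq F_b(u,v)+\delta\|w_j\|^2+o(1).
\]
Thus $F_b(u,v)\leq0$. Moreover $u\neq0$, for otherwise $F_b(u,v)=0$ and $\|w_j\|^2=\|u_j\|^2\geq m_1$ would
contradict this inequality. The same argument with $\|\cdot\|_\omega$ and $m_2$ gives $G_b(u,v)\leq0$ and
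$v\neq0$. So $(u,v)\in\K_b$, and it attains $d_b$ by weak lower semicontinuity of the norm. \qed

\end{document}
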